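# A Characterization of Memory for the Stochastic Experts Problem

Claude

*Autonomous unpublished manuscript*

## Abstract

Srinivas, Woodruff, Xu and Zhou asked how much memory is needed to predict with expert advice. For unstructured experts the answer is now known up to polylogarithmic factors. A particular family of experts may need far less memory, and no general rule has been known for how much.

We give such a rule for every problem in which the days are drawn i.i.d. from one of $n$ known distributions with bounded likelihood ratios. This includes learning any finite Boolean class under any fixed distribution with constant label noise. We define a parameter $D$ that refers to a single day. Roughly, it is the number of bits that must be recorded about the day per bit learned about the distribution. We prove that $O(D\log n)$ bits of memory suffice and that $D^{1-\gamma}$ bits are necessary for every $\gamma>0$, up to polylogarithmic factors in the memory and a polynomial change in the number of days.

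Consequently, every algorithm for such a problem can be replaced, with nearly the same memory, by one that only counts events and stores compressed copies of individual days. The main new tool is a coupling of the entire stream with a single Gaussian vector.

## 1 Introduction

In online learning with experts, an algorithm acts on each of $T$ days and tries to do nearly as well as the best expert. Srinivas, Woodruff, Xu and Zhou [SWXZ22] introduced the version in which only $S$ bits survive from one day to the next. With $n$ experts and average regret $\delta$, they proved $S=\Omega(n/(\delta^2T))$ for i.i.d. days and nearly matched this bound on random-order streams.

In their hard instance the experts are unrelated to one another. In applications they are usually known functions of a common context, such as decision rules over a set of features. The same number of experts may then require logarithmic memory or polynomial memory, depending on the family. This leads to the following question.

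> *Given a family of experts, what determines the memory needed to compete with it?*

**Prior Work on the Experts Problem.** Peng and Zhang [PZ23] gave the first sublinear-space algorithm for arbitrary-order streams; see also [ACNS23]. Peng and Rubinstein [PR23] then matched the lower bound of [SWXZ22] up to polylogarithmic factors. They asked what happens when the experts are structured or the daily costs have short descriptions. Adaptive adversaries are studied in [PR23, WZZ23], and limited feedback in [BGWWZ26].

The corresponding question in learning theory is to characterize bounded-memory learning [SVW16, GLM20]. Lyu, Tal, Wu and Yang [LTWY23] note that a full characterization is missing, with polynomial gaps in memory for classical concept classes.

### 1.1 Setup of the Stochastic Experts Problem

There is a finite set $Z$ of possible days, a finite set of actions that includes the experts, and a cost $c(a,z)\in[0,1]$. In discrete prediction, a day consists of the advice and the outcome, and an action is any rule that maps advice to a prediction.

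There are also $n\ge2$ known distributions $P_1,\dots,P_n$ on $Z$, called *environments*. The days $z_1,\dots,z_T$ are i.i.d. from an unknown one of them. Let $b_i$ be the smallest expected cost of an expert under $P_i$. An algorithm has *regret* $\delta$ if, for every $i$,
$$\frac1T\sum_{t=1}^T\mathbf E_{P_i}\,c(a_t,z_t)\le b_i+\delta .$$
The algorithm holds an $S$-bit state $V_t$. It chooses $a_t$ from $V_{t-1}$ and computes $V_t$ from $(V_{t-1},z_t)$. Both maps may be randomized and may depend on $t$. We do not restrict computation within a day.

**Noisy Environments.** We assume throughout that
$$P_i(z)\le\kappa P_j(z)\qquad\text{for all } i,j,z,$$
for a constant $\kappa$, and we delete days of probability zero. For example, fix any distribution on contexts and any Boolean experts $h_1,\dots,h_n$. Let environment $i$ label contexts by $h_i$ and flip each label with constant probability. The assumption then holds. The hard distribution of [SWXZ22] has this form.

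The letter $C$ denotes constants that depend only on $\kappa$ and may change between occurrences. Information is measured in nats.

### 1.2 Our Contributions

For a prior $\pi$ on $[n]$, let $P_\pi=\sum_i\pi_iP_i$. The regret of the best fixed action under this prior is
$$\mathrm{Reg}(\pi)=\min_a\mathbf E_{P_\pi}c(a,z)-\sum_i\pi_ib_i .$$
A *channel* $M$ is a randomized function of one day. The notation $I_\pi$ refers to the experiment $X\sim\pi$, $z\sim P_X$, $M=M(z)$.

**Definition (Bottleneck dimension).** Let $m\ge2$. An *$m$-probe* for $\pi$ consists of a prior $\pi'\le m\pi$ and a channel $M$ with $I_{\pi'}(X;M)\ge1/m$. Its *price* is $1$ if $M$ takes two values. Otherwise its price is
$$\frac{I_{\pi'}(z;M)}{I_{\pi'}(X;M)} .$$
Let $D_m(\pi)$ be the infimum of the prices, and set
$$D_m(\delta)=\sup\{D_m(\pi):\mathrm{Reg}(\pi)>\delta\},$$
with value $1$ if there is no such prior.

The parameter $m$ stands for the available number of days, and $D_m$ is nonincreasing in $m$. Two-valued channels are cheap because a counter can aggregate them. The condition $\pi'\le m\pi$ allows a probe to be informative for only a $1/m$ fraction of the environments. The definition involves one day and no algorithm.

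**Lower Bound.**

**Theorem 1.** *Let $\varepsilon\in(0,1)$ and $\gamma\in(0,1]$. Suppose an $S$-bit algorithm has regret $\delta$ over $T$ days. Put $N=C(S+1)T/\varepsilon$ and $m=N^{400/\gamma}$. Then*
$$D_m(\delta+\varepsilon)\le C\,(S+\ln N)^{1+\gamma}\ln^2N .$$

Low regret against the best expert in hindsight implies low regret in our sense. Theorem 1 therefore also applies to algorithms for random-order and arbitrary-order streams. The parameter $\gamma$ need not be constant. Taking $\gamma=1/\ln(S+\ln N)$ makes the loss in memory polylogarithmic, with $m$ quasipolynomial.

**Upper Bound.**

**Theorem 2.** *Let $\delta>0$, $\varepsilon\in(0,1)$, $m\ge2$ and $T\ge(m\ln(2n)/\varepsilon)^C$. There is an algorithm with regret $\delta+\varepsilon$ over $T$ days that uses*
$$C\big(D_m(\delta)\ln(2n)+\ln(m/\varepsilon)\big)$$
*bits of memory.*

**A Normal Form.** The algorithm of Theorem 2 runs a decision tree on the environments. Each test in the tree either checks an event on single days or compresses each day of a batch separately and stores the results. Call such an algorithm *count-or-store*. The two theorems together give the following.

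**Corollary 3.** *With the notation of Theorem 1, every $S$-bit algorithm with regret $\delta$ over $T$ days can be replaced by a count-or-store algorithm with regret $\delta+2\varepsilon$. The new algorithm uses $(S+\ln N)^{1+\gamma}\,\mathrm{polylog}(nm)$ bits and $(m\ln(2n))^{C}$ days.*

**Structured Experts.** The dimension is often easy to compute. In Section 4 we do so for experts that read $d$-bit contexts, and for sparse parities over $d$ features. In both cases, regret of order $\delta$ requires memory $(d/\delta^2)^{1-o(1)}$, up to polylogarithmic factors, when $dT/\delta\le n^{o(1)}$. Storing a sample of days is then nearly optimal.

**Scope.** The characterization ignores polylogarithmic factors in memory and polynomial factors in time. It therefore does not recover Raz's bound for unrestricted parities [Raz16], which is $\Theta(\log^2n)$ in our notation. Theorem 2 concerns i.i.d. days from a listed environment, and its algorithm need not be computationally efficient. We leave open a characterization for adversarial days or unbounded likelihood ratios.

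### 1.3 Related Work on Learning with Bounded Memory

**Strong Data Processing.** The ratio $I(X;M)/I(z;M)$ defines the strong data processing constant [AG76] and the information bottleneck curve [TPB99]. Braverman et al. [BGMNW16] used it to prove communication lower bounds, and [SWXZ22] builds on their work. That approach charges an algorithm for all $ST$ bits it ever writes, so the resulting memory bound decays like $1/T$. Theorem 1 replaces $ST$ by roughly $S^{1+\gamma}$ whenever no two-valued probe exists. Other uses of communication and information for memory lower bounds include [DS18, GHPS26].

**Spectral and Extractor Conditions.** Following [Raz16], several works give sufficient conditions for hardness [Raz17, MM17, GRT18, BOY18]. Garg, Kothari, Liu and Raz [GKLR21] extend the extractor condition to labels of bias $\delta$ and gain a factor $1/\delta$. Our examples have the dependence $\delta^{-2+o(1)}$, but lose polylogarithmic factors. We take the idea of truncating large posteriors from [Raz17, GRT18].

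**Statistical Queries.** Steinhardt, Valiant and Wager [SVW16] simulate statistical query algorithms in small memory; see also [Fel17]. Our decision tree follows their idea, with the randomized thresholds used in replicable learning [ILPS22].

The closest earlier characterization is due to Gonen, Lovett and Moshkovitz [GLM20]. It is based on statistical query dimension, and its bounds match in a restricted range of parameters. In our terms, statistical queries are the two-valued probes. The other probes determine how much memory is needed when those fail.

### 1.4 Overview of our Techniques

#### 1.4.1 Lower Bound by Gaussian Coupling

Fix a prior with no cheap probe. The likelihood vector of the current state, indexed by environments, is essentially
$$\mathbf 1+\mathbf E\Big[\sum_u\xi_u\;\Big|\;V_t\Big],$$
where $\xi_u$ is the contribution of day $u$. Each $\xi_u$ has tiny variance in every fixed direction, because there is no two-valued probe. Also, $r$ nats about day $u$ reveal a part of $\xi_u$ of squared norm only about $r/D$. We need the same bound for $S$ bits about the *whole sum*. The obstacle is that an algorithm might compress many days jointly.

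We carry one Gaussian vector through the stream. On each day we use it as a small part of the noise in an observation of $\xi_u$. We then resample the day from its posterior and move the difference into the Gaussian vector. That vector remains exactly standard Gaussian, and the differences telescope. Since the variances are tiny, the resampled days are nearly uncorrelated with it.

The sum therefore behaves like one Gaussian vector of variance about $1/D$, plus a sum with at most half the energy. Repeating the argument logarithmically many times finishes the proof.

Posterior resampling is a standard device, and the conclusion is in the spirit of Talagrand's comparison of subgaussian and Gaussian processes [Tal87]. To our knowledge this coupling is new.

#### 1.4.2 Upper Bound by Counting or Storing

A probe of price $D$ can be turned into a deterministic compression of one day. Storing $O(D\log n)$ bits of compressed days gives a test whose acceptance probability varies noticeably with the environment. We estimate that probability, split the remaining environments in two, and erase the stored days. Only the current node of the resulting tree is kept.

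### 1.5 Technical Preliminaries

Write $\langle f,g\rangle_\pi=\sum_i\pi_if_ig_i$, with norm $\|f\|_\pi$. Unsubscripted norms are Euclidean. Let $P^M$ be the law of $M(z)$ for $z\sim P$, and let $h^2(P,P')=\|\sqrt P-\sqrt{P'}\|_2^2$.

**Fact 1.** *We have $h^2\le\mathrm{KL}\le\chi^2$. If $P\le\kappa P'$, then $\chi^2(P\|P')\le Ch^2(P,P')$. Bounds on likelihood ratios are preserved by mixtures and channels.*

**Fact 2** (Hermite expansions; see [O'D14, Ch. 11]). *Let $G$ be a standard Gaussian vector, and let $\|f\|_2^2=\mathbf E\|f(G)\|^2$ for vector-valued $f$. The operator $U_\rho f(x)=\mathbf Ef(\rho x+\sqrt{1-\rho^2}\,G)$ multiplies the degree-$j$ Hermite component by $\rho^j$. A polynomial $p$ of degree at most $k$ satisfies $\sum_j\|\partial_jp\|_2^2\le k\|p\|_2^2$. In particular, its derivative along a vector $x$ satisfies $\|\partial_xp\|_2\le\sqrt k\,\|x\|\,\|p\|_2$.*

**Fact 3** (Poisson functional representation [LE18, LA21]). *Let $z\sim\nu$, let $M$ be a channel, and let $r(z,\cdot)$ be the density of $M(z)$ with respect to $\nu^M$. There are a random variable $W$ independent of $z$ and a positive integer $K=K(W,z)$ such that $M$ can be realized as a function of $(W,K)$, and*
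$$\mathbf E[K\mid z,M]\le1+r(z,M).$$

*Proof.* Let $W$ be a unit-rate Poisson process $t_1<t_2<\cdots$ with i.i.d. marks $M_k\sim\nu^M$. Let $K$ minimize $t_k/r(z,M_k)$, and put $M=M_K$. By the mapping theorem, $M$ has the required law, and the minimum $\vartheta$ is an independent exponential variable of mean $1$. Given $(\vartheta,M)$, the other points form a Poisson process on a subregion. At most $\vartheta\,r(z,M)$ of them precede $t_K$ in expectation. ∎

## 2 Lower Bound for All Streaming Models

### 2.1 Priors with No Cheap Probe

Fix a prior with $D_m(\pi)>D\ge1$, and discard environments outside its support. Put
$$\nu=P_\pi,\qquad\varphi_z(i)=\frac{P_i(z)}{\nu(z)}-1 .$$
Then $|\varphi_z(i)|\le\kappa$, $\mathbf E_\nu\varphi_z=0$ and $\langle\mathbf 1,\varphi_z\rangle_\pi=0$. For $z\sim\nu$, the conditional expectation $\mathbf E[\varphi_z(i)\mid M]$ equals $dP_i^M/d\nu^M-1$.

**Lemma 4.** *Let $z\sim\nu$ and $\lambda_0=C/\sqrt m$.*

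*(a) For every $f$, we have $\mathbf E\langle f,\varphi_z\rangle_\pi^2\le\lambda_0\|f\|_\pi^2$.*

*(b) Let $\Lambda\ge1$ satisfy $1+\Lambda^2\le m$. Let $F:[n]\to[0,\Lambda]$ satisfy $\|F\|_\pi\le2$. For every channel $M$,*
$$\mathbf E\big\|F\cdot\mathbf E[\varphi_z\mid M]\big\|_\pi^2\le\frac CD\,I(z;M)+C\lambda_0\Lambda^2 .$$

*Proof.* (a) Assume $\|f\|_\pi=1$ and put $g(z)=\langle f,\varphi_z\rangle_\pi/\kappa\in[-1,1]$. Let $M$ be a bit equal to $1$ with probability $(1+g(z))/2$. The pair $(\pi,M)$ is not a probe, since its price would be $1$. By Fact 1,
$$\|\mathbf E[g(z)\varphi_z]\|_\pi^2\le\mathbf E_{i\sim\pi}\,\chi^2(P_i^M\|\nu^M)\le CI_\pi(X;M)\le C/m .$$
Hence $\mathbf E\langle f,\varphi_z\rangle_\pi^2=\kappa\langle f,\mathbf E[g(z)\varphi_z]\rangle_\pi\le C/\sqrt m$.

(b) Let $\pi'=(1+F^2)\pi/(1+\|F\|_\pi^2)$ and $\nu'=P_{\pi'}$. Then $\pi'\le m\pi$ and $F^2\pi\le5\pi'$. Part (a) gives
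$$\chi^2(\nu'\|\nu)\le\lambda_0\|F^2\|_\pi^2\le4\lambda_0\Lambda^2 .$$
By Fact 1, the triangle inequality for $h$, and data processing, the left side of (b) is at most
$$5\,\mathbf E_{i\sim\pi'}\chi^2(P_i^M\|\nu^M)\le C\,\mathbf E_{i\sim\pi'}h^2(P_i^M,\nu'^M)+Ch^2(\nu',\nu)\le CI_{\pi'}(X;M)+C\lambda_0\Lambda^2 .$$
Either $(\pi',M)$ is not a probe, or its price exceeds $D$. In both cases $I_{\pi'}(X;M)\le I_{\pi'}(z;M)/D+1/m$. Finally, $\nu'\le\kappa\nu$ gives
$$I_{\pi'}(z;M)\le\mathbf E_{z\sim\nu'}\mathrm{KL}\big(M(z)\,\|\,\nu^M\big)\le\kappa\, I_{z\sim\nu}(z;M).\qquad∎$$

### 2.2 Coupling the Stream with One Gaussian Vector

In this subsection $\nu$ is any distribution on $Z$. Fix $A\ge1$, positive $\lambda$ and $\sigma$, a number $\rho\in(0,1)$, and an integer $k\ge1$. Put
$$\theta=\rho^k+2\sqrt\lambda\,\big(1+\sqrt k\,A/\sigma\big)^k .$$
Call $\xi:Z\to\mathbb R^n$ *diffuse* if, under $\nu$, it has mean zero, norm at most $A$, and covariance at most $\lambda I$.

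**The Swap.** Given a diffuse $\xi$ and a standard Gaussian vector $g$, draw a day $y\sim\nu$ and a standard Gaussian vector $e$ independently. With $\bar\rho=\sqrt{1-\rho^2}$, set
$$G=\rho g+\bar\rho e,\qquad R=\bar\rho g-\rho e,\qquad M=\xi(y)+\sigma G .$$
Using fresh randomness, draw $z$ from the conditional law of $y$ given $M$. Then set
$$G'=\frac{M-\xi(z)}\sigma,\qquad g'=\rho G'+\bar\rho R .$$
We also define $(Q\xi)(z)=\mathbf E[\xi(y)\mid z]$.

**Lemma 5.** *(a) The day $z$ has law $\nu$, the vector $g'$ is standard Gaussian, and the two are independent. Moreover,*
$$g'-g=\frac\rho\sigma\big(\xi(y)-\xi(z)\big).$$

*(b) If $\psi:Z\to\mathbb R^n$ has mean zero under $\nu$ and $\|\psi\|\le1$, then $\mathbf E\|\mathbf E[\psi(z)\mid g]\|^2\le\theta^2$.*

*Proof.* (a) The variables $y,G,R$ are independent, and $(z,M,R)$ has the same law as $(y,M,R)$. Thus $(z,G',R)$ has the same law as $(y,G,R)$. The identity follows from $g=\rho G+\bar\rho R$.

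(b) It suffices to show that $\mathbf E\langle\psi(z),f(g)\rangle\le\theta$ whenever $\|f\|_2\le1$. Since $R$ is independent of $(z,G)$, this expectation equals $\mathbf E\langle\psi(z),U_\rho f(G)\rangle$.

Let $p$ be the part of $U_\rho f$ of degree at most $k$. The remaining part contributes at most $\rho^k$.

By (a), $\mathbf E\langle\psi(z),p(G')\rangle=0$. Both $(G,M/\sigma)$ and $(G',M/\sigma)$ have the law of $(G,\,G+\xi(y)/\sigma)$. Therefore
$$\mathbf E\langle\psi(z),p(G)\rangle\le\mathbf E\|p(G)-p(G')\|\le2\,\mathbf E\big\|p(G+\xi(y)/\sigma)-p(G)\big\| .$$
For a fixed vector $x$, Taylor's formula and Fact 2 give
$$\|p(\cdot+x)-p\|_2\le\sum_{j=1}^k\frac{\|\partial_x^jp\|_2}{j!}\le\big(1+\sqrt k\,\|x\|\big)^{k-1}\|\partial_xp\|_2 .$$
Take $x=\xi(y)/\sigma$, which is independent of $G$. The covariance bound gives
$$\mathbf E_y\|\partial_xp\|_2^2\le\frac\lambda{\sigma^2}\sum_j\|\partial_jp\|_2^2\le\frac{\lambda k}{\sigma^2}.$$
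So $p$ contributes at most $2(1+\sqrt kA/\sigma)^{k-1}\sqrt{\lambda k}/\sigma$. Since $A\ge1$, the total is at most $\theta$. ∎

Now let $z_1,\dots,z_T$ be i.i.d. from $\nu$, and let $\xi_u$ be a function of $z_1,\dots,z_u$. Suppose that $\xi_u$ is diffuse as a function of $z_u$, for every history $z_{<u}$. We apply $Q$ with the history fixed.

Let $w$ be a vector-valued function of $z_1,\dots,z_T$ with $\|w\|\le1$ that takes at most $e^s$ values.

**Lemma 6.**
$$\mathbf E\Big\langle\sum_u(\xi_u-Q\xi_u),\,w\Big\rangle\le\frac\sigma\rho\big(2\sqrt s\;\mathbf E\|w\|+e^{-s}\big)+T^2A\theta .$$

*Proof.* We generate the stream by swaps, starting from a standard Gaussian $g_0$. At step $u$, apply the swap to $\xi_u(z_{<u},\cdot)$ and $g_{u-1}$, with a fresh day $y_u$. Call the outputs $z_u$ and $g_u$.

By Lemma 5(a) and induction, the $z_u$ are i.i.d. from $\nu$, and $g_u$ is standard Gaussian and independent of $z_{\le u}$. The increments telescope:
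$$\sum_u\xi_u(z_u)=\sum_u\xi_u(y_u)+\frac\sigma\rho\,(g_0-g_T).\tag{1}$$

*The Gaussian terms.* Independence gives $\mathbf E\langle g_T,w\rangle=0$. Let $\hat w$ range over the normalized nonzero values of $w$. Then
$$\langle g_0,w\rangle\le2\sqrt s\,\|w\|+\sum_{\hat w}\big(\langle g_0,\hat w\rangle-2\sqrt s\big)_+ .$$
Each summand has expectation at most $e^{-2s}$. Hence $\mathbf E\langle g_0,w\rangle\le2\sqrt s\,\mathbf E\|w\|+e^{-s}$.

*The terms in $y_u$.* Write $w=\mathbf Ew+\sum_v\Delta_v$, where $\Delta_v=\mathbf E[w\mid z_{\le v}]-\mathbf E[w\mid z_{<v}]$. Note that $\|\Delta_v\|\le2$. We evaluate $\mathbf E\langle\xi_u(y_u),\Delta_v\rangle$ in three cases.

- If $v<u$, it is zero because $y_u$ is fresh. The same holds for the term $\mathbf Ew$.
- If $v=u$, it equals $\mathbf E\langle Q\xi_u(z_u),\Delta_u\rangle$. This is $\mathbf E\langle Q\xi_u(z_u),w\rangle$, because $Q\xi_u$ has conditional mean zero.
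- If $v>u$, condition on everything generated before step $v$. This fixes $\xi_u(y_u)$, and the conditional mean of $\Delta_v$ is $\mathbf E[\Delta_v\mid z_{<v},g_{v-1}]$. By Lemma 5(b), applied with $z_{<v}$ fixed, this mean has $L^2$ norm at most $2\theta$. The term is therefore at most $2A\theta$.

There are at most $T^2/2$ pairs of the last kind. Taking the inner product of (1) with $w$ proves the lemma. ∎

**Proposition 7.** *Suppose in addition that, for every $u$, every history, and every channel $M$ applied to $z_u$,*
$$\mathbf E\|\mathbf E[\xi_u\mid M]\|^2\le\sigma^2I(z_u;M)+\lambda .\tag{2}$$
*Then, for every integer $J\ge1$,*
$$\mathbf E\Big\langle\sum_u\xi_u,\,w\Big\rangle\le\frac{J\sigma}\rho\big(2\sqrt s\;\mathbf E\|w\|+e^{-s}\big)+JT^2A\theta+T\sqrt{2^{-J}A^2+2\lambda}\,.$$

*Proof.* Fix $u$ and a history. Put $\xi^{(0)}=\xi_u$ and $\xi^{(j+1)}=Q\xi^{(j)}$.

Consider the Markov chain $y^{(0)}\to M^{(0)}\to y^{(1)}\to M^{(1)}\to\cdots$ defined as follows. We take $y^{(0)}\sim\nu$, let $M^{(j)}$ be $\xi^{(j)}(y^{(j)})$ plus fresh $N(0,\sigma^2I)$ noise, and draw $y^{(j+1)}$ from the posterior of $y^{(j)}$ given $M^{(j)}$. Every $y^{(j)}$ has law $\nu$, and
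$$\xi^{(j)}(y^{(j)})=\mathbf E[\xi^{(0)}(y^{(0)})\mid y^{(j)}].$$
By Jensen's inequality, every $\xi^{(j)}$ is diffuse.

Apply (2) to the channel $y^{(0)}\to M^{(j)}$ and use data processing:
$$\mathbf E\|\xi^{(j+1)}\|^2\le\mathbf E\|\mathbf E[\xi^{(0)}\mid M^{(j)}]\|^2\le\sigma^2I(y^{(j)};M^{(j)})+\lambda\le\tfrac12\mathbf E\|\xi^{(j)}\|^2+\lambda .$$
The last step uses $\mathrm{KL}(N(x,\sigma^2I)\,\|\,N(0,\sigma^2I))=\|x\|^2/(2\sigma^2)$. It follows that $\mathbf E\|\xi^{(J)}\|^2\le2^{-J}A^2+2\lambda$.

Now write $\xi_u=\sum_{j<J}(\xi_u^{(j)}-Q\xi_u^{(j)})+\xi_u^{(J)}$. Apply Lemma 6 for each $j$, and bound the last term by Cauchy–Schwarz. ∎

### 2.3 Proof of Theorem 1

**Parameters.** The constant in the definition of $N$ lets us assume that $N$ is large in terms of $\kappa$. Put $s=S+10\ln N$.

We may assume $\gamma\ge1/\ln s$. Raising $\gamma$ to this value changes the claimed bound by a constant factor and decreases $m$, which can only increase $D_m$. Set
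$$\rho=s^{-\gamma/2},\quad J=\lceil20\log_2N\rceil,\quad\sigma=\frac\rho{4J\sqrt s},\quad k=\Big\lceil\frac{20\ln N}{\gamma\ln s}\Big\rceil,\quad A=2\kappa,\quad\Lambda=N^3,\quad\lambda=N^{-190/\gamma}.$$
Since $m=N^{400/\gamma}$, we have $C\lambda_0\Lambda^2\le\lambda$. Also $J,k\le3s$ and $s\le N^2$, so
$$\big(1+\sqrt kA/\sigma\big)^k\le s^{3k}\le N^{66/\gamma}.$$
Together with $\rho^k\le N^{-10}$, this gives $\theta\le2N^{-10}$.

Let $D=C/\sigma^2$, where $C$ is the constant in Lemma 4(b). This is at most a constant times $(S+\ln N)^{1+\gamma}\ln^2N$. Suppose, for a contradiction, that some prior has $\mathrm{Reg}(\pi)>\delta+\varepsilon$ and $D_m(\pi)>D$. Fix the algorithm's random choices so that its regret, averaged over $\pi$, is at most $\delta$.

**Truncated Likelihoods.** Let $\mathbf E_0$ and $\Pr_0$ refer to days drawn i.i.d. from $\nu=P_\pi$. For reachable states, define vectors indexed by environments. Start with $F_0=\mathbf 1$, and let
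$$\tilde F_t(v)=\mathbf E_0\big[F_{t-1}(V_{t-1})\cdot(\mathbf 1+\varphi_{z_t})\;\big|\;V_t=v\big].$$
Call $v$ *bad* at time $t$ if $\|\tilde F_t(v)\|_\pi>2$. In that case put $F_t(v)=0$. Otherwise obtain $F_t(v)$ from $\tilde F_t(v)$ by zeroing the entries that exceed $\Lambda$. By induction,
$$\Pr_{P_i}[V_t=v]\ge\Pr_0[V_t=v]\,F_t(v)_i .\tag{3}$$

Let $\xi_u=F_{u-1}(V_{u-1})\cdot\varphi_{z_u}$. We identify $L^2(\pi)$ with Euclidean space by scaling coordinate $i$ by $\sqrt{\pi_i}$. For every history, $\xi_u$ has mean zero and norm at most $2\kappa$. By Lemma 4(a), its covariance is at most $\lambda_0\Lambda^2I\le\lambda I$. By Lemma 4(b), it satisfies (2).

We claim that, coordinatewise,
$$0\le\tilde F_t(V_t)\le\mathbf 1+\mathbf E_0\Big[\sum_{u\le t}\xi_u\;\Big|\;V_t\Big].\tag{4}$$
Indeed, $\tilde F_t(V_t)=\mathbf E_0[F_{t-1}(V_{t-1})+\xi_t\mid V_t]$ and $F_{t-1}\le\tilde F_{t-1}$. Under $\Pr_0$, the day $z_t$ is independent of the past, and $V_t$ is a function of $(V_{t-1},z_t)$. Induction and the tower property give (4).

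**Bad States Are Rare.** At a bad state, the conditional expectation in (4) has norm greater than $1$. Let $w(V_t)$ be its unit direction at bad states, and zero elsewhere. Then $w$ takes at most $2^S\le e^s$ values. Let $\beta$ be the $\Pr_0$-probability that $V_t$ is bad. Proposition 7 and our parameters give
$$\beta\le\mathbf E_0\Big\langle\sum_{u\le t}\xi_u,\,w\Big\rangle_\pi\le\frac\beta2+N^{-7}.$$
Thus $\beta\le2N^{-7}$.

Since $\mathbf E_\nu\varphi_z=0$, the mass $\mathbf E_0\langle F_t(V_t),\mathbf 1\rangle_\pi$ changes only through truncation. We always have $\|\tilde F_t\|_\pi\le2\kappa$, so bad states remove at most $2\kappa\beta$ per day. At other states, entries above $\Lambda$ have mass at most $4/\Lambda$. Therefore
$$\mathbf E_0\langle F_t(V_t),\mathbf 1\rangle_\pi\ge1-5N^{-2}\qquad\text{for all }t\le T .$$

**Regret.** Let $c_*=\min_a\mathbf E_\nu c(a,z)$, and abbreviate $F=F_{t-1}(V_{t-1})$. Costs are nonnegative. By (3), the expected cost on day $t$, averaged over $\pi$, is therefore at least
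$$\mathbf E_0\big[c(a_t,z_t)\,\langle F,\mathbf 1+\varphi_{z_t}\rangle_\pi\big]\ge c_*(1-5N^{-2})-\mathbf E_0|\langle F,\varphi_{z_t}\rangle_\pi|\ge c_*-5N^{-2}-2\sqrt{\lambda_0}\ge c_*-\varepsilon .$$
The averaged regret is thus at least $\mathrm{Reg}(\pi)-\varepsilon>\delta$, a contradiction. ∎

The proof used only $P_i\le\kappa P_\pi$ for the hard prior. It therefore also applies to noiseless classes whose labels are roughly balanced under that prior at every context.

## 3 Prediction with Experts on I.I.D. Streams

### 3.1 From a Probe to a Test

A *test* reads some fresh days and outputs one bit. Let $p_i$ be its acceptance probability under $P_i$.

**Lemma 8.** *If $\pi$ has an $m$-probe of price at most $D$, then there is a test with*
$$\mathrm{Var}_{i\sim\pi}(p_i)\ge\tau^2,\qquad\tau=(m\ln(2n))^{-C}.$$
*It reads at most $Cm\ln(2n)$ days and uses $C(D\ln(2n)+\ln m)$ bits.*

*Proof.* Let $(\pi',M)$ be the probe. Since $\mathrm{Var}_\pi\ge\mathrm{Var}_{\pi'}/m$, we may work under $\pi'$. Put $\nu=P_{\pi'}$ and $\iota=I_{\pi'}(X;M)\ge1/m$. For any channel $M'$, define its energy by
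$$\mathcal E(M')=\mathbf E_{i\sim\pi'}\chi^2(P_i^{M'}\|\nu^{M'}).$$
Then $\mathcal E(M)\ge\iota$.

*Counting.* The energy of a discrete channel is a sum over its outputs. The output event $B$ contributes $e_B=\mathrm{Var}_{\pi'}(P_i(B))/\nu(B)$. Since $|P_i(B)-\nu(B)|\le\kappa\nu(B)$, we have
$$\mathrm{Var}_{\pi'}(P_i(B))\ge(e_B/\kappa)^2 .$$
So if some event has $e_B\ge\iota/(2m^2)$, checking that event on one day is the required test. This covers every two-valued $M$.

*Compressing one day.* Otherwise we have $I_{\pi'}(z;M)\le D\iota$. Apply Fact 3. By data processing, $\mathbf E_W\,\mathcal E(K(W,\cdot))\ge\iota$. By the counting case, we may assume that the outputs $K\le m^2$ contribute at most $\iota/2$ in total, for every $W$.

Define the sketch $Y=K\cdot\mathbf 1[K>m^2]$. Then $\mathbf E_W\mathcal E(Y)\ge\iota/2$. Its length is
$$\ell(W)=\mathbf E_{z\sim\nu}\big[\ln K\cdot\mathbf 1[K>m^2]\big].$$
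To bound the length, condition on $(z,M)$ and write $r=r(z,M)$.

- If $r\le8$, then $\mathbf E[K\mid z,M]\le9$. The conditional length is at most $9\ln(m^2)/m^2\le C/m$.
- If $r>8$, the conditional length is at most $\ln(1+r)$, and $r\ln(1+r)\le3(r\ln r-r+1)$.

The nonnegative function $r\ln r-r+1$ has mean $I_{\pi'}(z;M)$ under $\nu\otimes\nu^M$. Hence
$$\mathbf E_W\ell(W)\le3I_{\pi'}(z;M)+C/m\le C_1D\iota$$
for a constant $C_1$. Choose $W$ such that $\mathcal E(Y)-\ell(W)/(4C_1D)\ge\iota/4$. We now have a deterministic sketch with
$$\mathcal E(Y)\ge\frac1{4m},\qquad\ell\le4C_1D\,\mathcal E(Y).$$

*Storing a batch.* Let $u_i=\sqrt{P_i^Y}$, $\bar u=\mathbf E_{\pi'}u_i$ and $v=\mathbf E_{\pi'}\|u_i-\bar u\|^2\le1$. Convexity of $h^2$ and Fact 1 give
$$v=\tfrac12\,\mathbf E_{i,j\sim\pi'}h^2(P_i^Y,P_j^Y)\ge\mathcal E(Y)/C .$$
Read $L=\lceil32(\ln n+1)/v\rceil$ days, and store their nonzero sketches with a prefix code of length $O(\ln Y)$. Under every $P_i$, the expected total length is at most $C\kappa L\ell\le CD\ln(2n)$. Abort if the length exceeds $16$ times this bound. An abort then has probability at most $1/16$ under every $P_i$.

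Let $\hat\jmath$ be a maximum likelihood environment for the $L$ sketches. Put $\hat u=u_{\hat\jmath}$, or $\hat u=\bar u$ after an abort. Under $P_i$, environment $j$ has likelihood at least that of $i$ with probability at most
$$\langle u_i,u_j\rangle^L\le e^{-L\|u_i-u_j\|^2/2}.$$
A union bound and integration give $\mathbf E\|u_{\hat\jmath}-u_i\|^2\le2(\ln n+1)/L\le v/16$. Including aborts, we get $\mathbf E\|\hat u-u_X\|^2\le v/8$ for $X\sim\pi'$. By Cauchy–Schwarz,
$$\mathbf E\langle\hat u-\bar u,\,u_X-\bar u\rangle\ge v/2 .\tag{5}$$

*Extracting one bit.* For a standard Gaussian vector $G$, put $f_j=\langle G,u_j-\bar u\rangle$ and $b=\max_j|f_j|$. Accept with probability $\frac12+\langle G,\hat u-\bar u\rangle/(2b)$. For fixed $G$,
$$\mathbf E\big[\langle G,\hat u-\bar u\rangle f_X\big]=2b\,\mathrm{Cov}(p_X,f_X)\le2b^2\sqrt{\mathrm{Var}_{\pi'}(p)}\,.$$
By (5), the left side has mean at least $v/2$ over $G$. Also $\mathbf Eb^2\le C\ln(2n)$. Some fixed $G$ therefore gives $\sqrt{\mathrm{Var}_{\pi'}(p)}\ge v/(C\ln(2n))$. Since $v\ge1/(Cm)$, the lemma follows. ∎

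### 3.2 Proof of Theorem 2

We may assume that $D_m(\delta)$ is finite. First fix a prior $\pi_0$. Put
$$d_0=\frac{4\ln n}{\tau^2},\qquad\eta=\frac{\varepsilon\tau}{20d_0}.$$

**The Tree.** Each node is a set $B$ of environments, and the root is the support of $\pi_0$. Let $\pi$ be $\pi_0$ conditioned on $B$. If $\mathrm{Reg}(\pi)\le\delta$, make $B$ a leaf and label it with an action that minimizes the cost under $P_\pi$. Every singleton is a leaf.

Otherwise, apply Lemma 8 with $D=2D_m(\delta)$, and let $\mu$ be a median of $p_i$ under $\pi$. Since $\mathbf E(p_i-\mu)^2\ge\tau^2$, mass at least $\tau^2/4$ lies at distance at least $\tau/2$ on one side of $\mu$.

Consider the open interval of length $\tau/2$ on that side, adjacent to $\mu$. Every threshold $x$ in it leaves mass at least $\tau^2/4$ on both sides. By averaging, some such $x$ also satisfies
$$\pi\big(|p_i-x|\le\eta\big)\le4\eta/\tau .$$
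The children of $B$ are $\{i\in B:p_i\le x\}$ and $\{i\in B:p_i>x\}$.

The tree has fewer than $2n$ nodes. Each split has entropy at least $\tau^2/4$. By the chain rule, the expected depth of the leaf containing $X\sim\pi_0$ is at most $d_0$.

> **Algorithm 1 (Count-or-store).**
> 1. Start at the root. Play arbitrary actions until a leaf is reached.
> 2. At an internal node, run its test $\lceil\eta^{-3}\rceil$ times on fresh days, reusing the same space. Count the acceptances.
> 3. Compare the fraction of acceptances with the node's threshold, and move to the corresponding child.
> 4. At a leaf, play its action on all remaining days.

**Memory.** The algorithm stores a node, a constant number of counters, and the workspace of one test. This is within the claimed bound.

**Regret.** By Chebyshev's inequality, each estimate has error at most $\eta$, except with probability $\eta$. The probability of ever leaving the correct path is therefore at most
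$$d_0(4\eta/\tau+\eta)\le\varepsilon/4 .$$
The expected number of days spent testing on the correct path is at most $d_0\lceil\eta^{-3}\rceil\cdot Cm\ln(2n)$. By the assumption on $T$, this is at most $\varepsilon T/4$. Playing the action of the correct leaf on every day would give regret at most $\delta$, averaged over $\pi_0$. The algorithm's averaged regret is thus at most $\delta+\varepsilon$.

**Removing the Prior.** Fixing the random choices gives, for every prior, a deterministic algorithm of this form with the same guarantee. There are finitely many deterministic algorithms with a given memory and horizon. By the minimax theorem, some mixture of these algorithms has regret at most $\delta+\varepsilon$ in every environment. By Carathéodory's theorem, a mixture of at most $n+1$ of them suffices. We choose one at the start and store its index. ∎

## 4 Computing the Dimension for Structured Experts

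Let the experts be functions $h_1,\dots,h_n$ from $d$-bit contexts to $\{\pm1\}$, and charge cost $1$ for a wrong prediction. In environment $i$, the context $x$ is uniform, and the label $y$ equals $h_i(x)$ with probability $(1+\delta)/2$, where $\delta\le1/2$.

Let $\nu_0$ be the uniform distribution on days $z=(x,y)$, and put $\chi_z(i)=y\,h_i(x)$. Then $P_i=(1+\delta\chi_z(i))\nu_0$, and we may take $\kappa=3$. Let $\pi$ be the uniform prior.

**Proposition 9.** *If $m\ge25/\delta^2$, then $D_m(\delta/5)\le Cd/\delta^2$. Conversely, suppose that $r\ge4\ln m$ and that every $f$ with $\|f\|_\pi\le1$ satisfies*
$$\Pr_{\nu_0}\big[|\langle f,\chi_z\rangle_\pi|>m^{-2}\big]\le e^{-r}.\tag{6}$$
*Then $D_m(\delta/5)\ge r/(16\delta^2)$.*

*Proof.* For any prior, $\mathrm{Reg}$ is at most the average total variation distance from $P_i$ to the mixture. By Pinsker's inequality, a prior with $\mathrm{Reg}>\delta/5$ has $I(X;z)\ge2\delta^2/25$. So $M=z$ is a probe of price at most $Cd/\delta^2$.

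For the converse, (6) with $f=\mathbf 1$ shows that every prediction rule has correlation at most $\delta(m^{-2}+e^{-r})\le\delta/2$ with the label under $P_\pi$. Since $b_i\le(1-\delta)/2$, we get $\mathrm{Reg}(\pi)\ge\delta/4$.

Let $\pi'\le m\pi$ and $\|f\|_{\pi'}=1$. The quantity $|\langle f,\chi_z\rangle_{\pi'}|$ is at most $1$. By (6), it exceeds $m^{-3/2}$ only on an event $B$ with $\nu_0(B)\le e^{-r}$. For every channel,
$$I_{\pi'}(X;M)\le\mathbf E_{i\sim\pi'}\chi^2(P_i^M\|\nu_0^M)=\delta^2\,\mathbf E_{\nu_0}\big\|\mathbf E_{\nu_0}[\chi_z\mid M]\big\|_{\pi'}^2 .\tag{7}$$
By Cauchy–Schwarz, each output of a two-valued channel contributes at most $\delta^2(m^{-3}+e^{-r})$ to (7). Such a channel is therefore not a probe.

For a general channel, let $\mu$ be the law of $z\sim\nu_0$ given $M$, and choose $f$ in the direction of $\mathbf E_\mu\chi_z$. Then
$$\|\mathbf E_\mu\chi_z\|_{\pi'}^2\le2m^{-3}+2\mu(B).$$
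The variational formula for $\mathrm{KL}$, applied to $(r/2)\mathbf 1_B$, gives $\mu(B)\le2\,\mathrm{KL}(\mu\|\nu_0)/r+e^{-r/2}$. Since $\nu_0\le2P_{\pi'}$, the mean of $\mathrm{KL}(\mu\|\nu_0)$ is at most $2I_{\pi'}(z;M)$. Substituting in (7),
$$I_{\pi'}(X;M)\le\frac1{2m}+\frac{8\delta^2}r\,I_{\pi'}(z;M).$$
Every probe therefore has price at least $r/(16\delta^2)$. ∎

**Experts with Short Contexts.** Let $\ell=\lceil\log_2n\rceil$, assume $2\ell\le d\le n^{1/4}$, and put $q=\lfloor d/(2\ell)\rfloor$. Read the context as a polynomial of degree less than $2q$ over $\mathbb F_{2^\ell}$. Expert $i$ predicts the first bit of its value at the $i$-th point.

These experts are $2q$-wise independent, so $\mathbf E\langle f,\chi_z\rangle_\pi^{2q}\le(q/n)^q$ for $\|f\|_\pi\le1$. By Markov's inequality, (6) holds for $m\le n^{1/16}$ with $r=(q/2)\ln n=\Omega(d)$. Hence
$$D_m(\delta/5)=\Theta(d/\delta^2)\qquad\text{for }25/\delta^2\le m\le n^{1/16}.$$

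**Sparse Parities.** Let the experts be the $n=\binom dk$ parities of $k\le\sqrt d$ features. Then $y\langle f,\chi_z\rangle_\pi$ is a polynomial in $x$ of degree $k$ and $L^2$ norm at most $n^{-1/2}$.

Such a polynomial exceeds $t$ times its norm in absolute value with probability at most $\exp(-kt^{2/k}/(2e))$, for $t\ge(2e)^{k/2}$ [O'D14, Thm. 9.23]. Since $n\ge(d/k)^k$, condition (6) holds with $r=d/(2e\,m^{4/k})$ whenever $r\ge k$. For $m=n^{o(1)}$ this gives
$$D_m(\delta/5)\ge d^{1-o(1)}/\delta^2 .$$

In both examples, suppose that $dT/\delta\le n^{o(1)}$. We may assume $S\le d/\delta^2$, so that $N=n^{o(1)}$. Apply Theorem 1 with $\varepsilon=\delta/10$ and with $\gamma$ tending to zero slowly. Every $S$-bit algorithm with regret $\delta/10$ then satisfies
$$(S+\ln N)\ln^2N\ge(d/\delta^2)^{1-o(1)} .$$
Storing $O(\ln n/\delta^2)$ days and following the best expert on them uses $O(d\ln n/\delta^2)$ bits.
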